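\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Convex bodies and the graphs of their translates}
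\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The translates of a convex body $K$ define three classes of finite graphs: intersection graphs, contact graphs and unit distance graphs. Aamand, Abrahamsen, Knudsen and Rasmussen showed, for a broad family of planar bodies, that each class determines $K-K$ up to a linear map. Higher dimensions were left open.

We solve the problem for intersection graphs and for contact graphs, for all convex bodies in all dimensions: two bodies have the same class if and only if their difference bodies are linearly equivalent. For intersection graphs a single inclusion between the classes suffices when the dimensions agree. We also show that a finite intersection graph can fix any finite configuration, up to an isometry and an arbitrarily small error, exactly when $K-K$ is not a cylinder. The proofs adapt the rigidity theory of step-isometries to maps that need not be surjective.

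For unit distance graphs the classification is false. In each dimension $d\ge7$ there are uncountably many inequivalent strictly convex bodies whose unit distance graphs are precisely the graphs of chromatic number at most $2d+1$.
\end{abstract}
\maketitle

\section{Introduction}

Three classical constructions turn congruent discs into graphs. Joining discs that touch in a packing gives contact graphs, which for discs of varying radii go back to Koebe \cite{Koebe}. Joining points at distance exactly one gives the unit distance graphs of Erd\H{o}s \cite{Erdos46}. Joining discs that meet gives the networks of Gilbert \cite{Gilbert}. Each construction makes sense for the translates of any convex body, and one may ask how much of the body the resulting graphs remember.

Let $K\subset\R^d$ be a convex body, and let $X_K$ be $\R^d$ with the norm whose unit ball is $K-K$. The translates $K+x$ and $K+y$ meet if and only if $\norm{x-y}\le1$. Their interiors are disjoint if and only if $\norm{x-y}\ge1$.

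\begin{definition}
Let $(x_v)$ be a finite family of points of $X_K$. Its \emph{intersection graph} joins distinct $v,w$ if and only if $\norm{x_v-x_w}\le1$. Its \emph{unit distance graph} joins them if and only if $\norm{x_v-x_w}=1$. The latter is a \emph{contact graph} if $\norm{x_v-x_w}\ge1$ whenever $v\ne w$. We write $\I(K)$, $\U(K)$ and $\C(K)$ for these classes of graphs, taken up to isomorphism.

Bodies $K$ and $L$ are \emph{equivalent} if a linear bijection maps $K-K$ onto $L-L$, that is, if $X_K$ and $X_L$ are isometric.
\end{definition}

Equivalent bodies have the same three classes. Two lines of earlier work bear on the converse.

\subsection{Graph classes of convex bodies}

Miltzow asked when two bodies have the same intersection graphs. This prompted the following result of Aamand, Abrahamsen, Knudsen and Rasmussen.

\begin{theorem}[\cite{AAKR}]\label{thm:AAKR}
For $K$ and $L$ in a class of planar convex bodies that contains all strictly convex ones, each of the equalities $\I(K)=\I(L)$, $\C(K)=\C(L)$ and $\U(K)=\U(L)$ holds if and only if $K$ and $L$ are equivalent.
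\end{theorem}

The proof uses the fact that, in the planes considered, a unit segment is a side of only two equilateral triangles. The same property underlies Geh\'er's work on maps preserving unit distance \cite{Geher}. It makes pieces of the triangular lattice rigid, and these serve as measuring frames. Such frames are not available for a general norm in higher dimensions, and the following questions remain after \cite{AAKR}.

\begin{question}\label{q:I}
For convex bodies of any dimension, does $\I(K)=\I(L)$ imply that $K$ and $L$ are equivalent?
\end{question}

\begin{question}\label{q:C}
Does $\C(K)=\C(L)$ imply it?
\end{question}

\begin{question}\label{q:U}
Does $\U(K)=\U(L)$ imply it?
\end{question}

We know of no earlier answer to any of them in a dimension $d\ge3$. Relevant to Question~\ref{q:U} is the study of norms that are typical in the sense of Baire category, begun by Matou\v{s}ek \cite{Matousek}. Alon, Buci\'c and Sauermann \cite{ABS} showed that the unit distance graphs of a typical norm on $\R^d$ are $2^d$-colourable. Alon, Buci\'c and Davies \cite{ABD} recently lowered this bound to $2d$.

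\subsection{Step-isometries and rigidity of drawings}

A \emph{step-isometry} is a map that preserves the integer parts of distances. Such maps arise as isomorphisms of infinite geometric graphs on dense sets \cite{BJ}, because graph distance in those graphs is the norm distance rounded to an integer. Say that a normed space \emph{splits} if it is isometric to $\R\oplus_\infty Z$ for some normed space $Z$, possibly zero. Thus $X_K$ splits if and only if $K-K$ is a cylinder. Extending the finite-dimensional work of Balister, Bollob\'as, Gunderson, Leader and Walters \cite{BBGLW}, Wang, Tang and Luo proved the following.

\begin{theorem}[\cite{WTL}]
Let $X$ be a reflexive space that does not split. Then every step-isometry from a dense subset of $X$ into $X$ whose range is within bounded distance of every point extends to an affine isometry.
\end{theorem}

Their method has two stages. First, control of rounded distances yields a linear isometry at large scale. Second, distant points in smooth directions show that supporting functionals keep their order, and linear relations among these functionals remove the remaining error. We apply this method to finite graphs.

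\begin{definition}
Let $X,Y$ be normed spaces and $Q\subset X$. A \emph{drawing} of $Q$ in $Y$ is a map $f:Q\to Y$ such that, for all $x,y\in Q$,
\[
\norm{x-y}\le1\iff\norm{f(x)-f(y)}\le1 .
\]
\end{definition}

\begin{question}\label{q:R}
In which spaces can every finite set be enlarged to a finite set all of whose drawings are almost isometric on the original one?
\end{question}

A drawing is much weaker than a step-isometry. Its range may have holes, so graph distance bounds distances in $Y$ only from above. We supply the lower bounds by comparing volumes: the isodiametric inequality does this for intersection graphs, and packing density does it for contact graphs.

The paper is arranged as follows.

Section 2 gives the two stages of the method in the form we need.

Section 3 answers Question~\ref{q:I} affirmatively. In fact, if $\dim L\le\dim K$ and $\I(K)\subset\I(L)$, then $K$ and $L$ are equivalent (Theorem~\ref{thm:I}).

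Section 4 answers Question~\ref{q:C} affirmatively (Theorem~\ref{thm:C}). Both answers hold for all convex bodies, including the planar ones outside Theorem~\ref{thm:AAKR}.

Section 5 shows that the finite-dimensional spaces in Question~\ref{q:R} are exactly those that do not split (Theorem~\ref{thm:R}).

Section 6 answers Question~\ref{q:U} negatively in every dimension $d\ge7$, even for strictly convex bodies (Theorem~\ref{thm:U}). We do not decide that question in lower dimensions.

\section{Main lemmas and proposition on large-scale rigidity}

From now on $X$ and $Y$ are finite-dimensional real normed spaces and $d=\dim X$. The closed ball with centre $x$ and radius $\rho$ is $B(x,\rho)$. In each space, volume is normalized so that the unit ball has volume $1$. We identify $X$ with $\R^d$ through an Auerbach basis $e_1,\dots,e_d$, so that
\begin{equation}\label{eq:auerbach}
\max_i|x_i|\le\norm x\le\sum_i|x_i| .
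\end{equation}
A unit vector $u$ is \emph{smooth} if there is only one norm-one functional $j_u$ with $j_u(u)=1$. Smooth vectors are dense in the unit sphere.

We shall use the following stability theorem.

\begin{theorem}[\cite{Dilworth,SV}]\label{thm:stab}
Let $h:X\to X$ satisfy $h(0)=0$ and
\[
\sup_{x,y}\bigl|\norm{h(x)-h(y)}-\norm{x-y}\bigr|<\infty .
\]
Then there is a linear isometry $U$ of $X$ such that $h-U$ is bounded.
\end{theorem}

Our first lemma is a discrete form of the familiar principle that a nonexpansive map which does not compress volume is an isometry.

\begin{lemma}\label{lem:large}
Suppose that $\dim Y\le d$. Let $r_n\to\infty$ and $c_n>0$. Let $P_n\subset X$ be finite sets containing $0$, and let $f_n:P_n\to Y$ satisfy $f_n(0)=0$. Assume that, for all $x\in X$, $y\in Y$ and $\rho>0$,
\begin{enumerate}
\item[(a)] $\norm{f_n(p)-f_n(q)}\le\norm{p-q}+o(r_n)$, uniformly for $p,q\in P_n\cap B(0,\rho r_n)$;
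\item[(b)] $\liminf_n c_n\,\#\bigl(P_n\cap r_nB(x,\rho)\bigr)\ge\rho^d$;
\item[(c)] $\limsup_n c_n\,\#\{p\in P_n:f_n(p)\in r_nB(y,\rho)\}\le\rho^d$.
\end{enumerate}
Then there is a linear isometry $U$ of $X$ onto $Y$ such that, along a subsequence and for every $\rho$,
\[
\max\{\norm{f_n(p)-Up}:p\in P_n\cap B(0,\rho r_n)\}=o(r_n).
\]
\end{lemma}

\begin{proof}
By (b), every $x\in X$ is the limit of a sequence $p_n/r_n$ with $p_n\in P_n$. By (a), the sequence $f_n(p_n)/r_n$ is bounded. A diagonal argument over a countable dense set of points $x$ gives a subsequence and a $1$-Lipschitz map $g:X\to Y$ with $g(0)=0$. By (a) and compactness of balls,
\[
f_n(p)/r_n-g(p/r_n)\to0
\]
uniformly for $p\in P_n\cap B(0,\rho r_n)$, for each $\rho$.

Suppose that $\norm{g(x)-g(x')}\le\norm{x-x'}-3\varepsilon$ for some $x,x'$ and $\varepsilon>0$. Put $\rho=\norm{x-x'}-2\varepsilon$. The balls $B(x,\rho)$ and $B(x',\varepsilon)$ are disjoint, and $g$ maps both into $B(g(x),\rho)$. Hence (b) and (c) give
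\[
\rho^d+\varepsilon^d\le(\rho+\eta)^d\qquad\text{for every }\eta>0,
\]
which is false. So $g$ preserves distances. By invariance of domain, $\dim Y=d$ and $g(X)$ is open. It is also closed, so $g$ is onto. By the Mazur--Ulam theorem $g$ is linear, and we take $U=g$.
\end{proof}

Limits of drawings satisfy only non-strict inequalities. We call $f:A\to X$, where $A\subset X$, a \emph{weak step-isometry} if for all $x,y\in A$ and all integers $k\ge1$,
\begin{align*}
\norm{x-y}<k&\implies\norm{f(x)-f(y)}\le k,\\
\norm{x-y}>k&\implies\norm{f(x)-f(y)}\ge k .
\end{align*}
The next two results are the arguments of \cite[Sections 2 and 5]{WTL}, adapted to this notion.

\begin{lemma}\label{lem:order}
Let $A\subset X$ be dense, and let $f:A\to X$ be a weak step-isometry such that $f(x)-x$ is bounded. If $u$ is smooth and $x,y\in A$ satisfy $j_u(x)<j_u(y)$, then $j_u(f(x))\le j_u(f(y))$.
\end{lemma}

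\begin{proof}
We first note that
\begin{equation}\label{eq:far}
v_k/k\to u\quad\implies\quad\norm{v_k-a}-\norm{v_k-b}\to j_u(b-a)\qquad(a,b\in X).
\end{equation}
Indeed, let $\varphi_k$ and $\psi_k$ be norming functionals for $v_k-a$ and $v_k-b$. The difference in \eqref{eq:far} lies between $\psi_k(b-a)$ and $\varphi_k(b-a)$. Both sequences of functionals tend to $j_u$, since each of their limit points norms $u$.

Choose $c$ with $j_u(x)<c<j_u(y)$, and choose $z_k\in A$ with $\norm{z_k-(k+c)u}<1/k$. By \eqref{eq:far}, $\norm{z_k-x}>k>\norm{z_k-y}$ for large $k$. Therefore
\[
\norm{f(z_k)-f(x)}\ge k\ge\norm{f(z_k)-f(y)} .
\]
Since $f(z_k)/k\to u$, a second use of \eqref{eq:far} gives $j_u(f(y)-f(x))\ge0$.
\end{proof}

\begin{proposition}\label{prop:weak}
Suppose that $X$ does not split, and let $A\subset X$ be dense. Then every weak step-isometry $f:A\to X$ is the restriction of an affine isometry of $X$.
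\end{proposition}

\begin{proof}
After translations, $0\in A$ and $f(0)=0$. The map $f$ changes distances by at most $2$. Extend it to $X$ by sending each point outside $A$ to the image of a point of $A$ within distance $1$. By Theorem~\ref{thm:stab}, after composing with a linear isometry we may assume that $\norm{f(x)-x}\le M$ on $A$.

Let $\Gamma=\{j_u:u\text{ smooth}\}$, so that $\norm x=\sup_{\psi\in\Gamma}|\psi(x)|$. For $\psi\in\Gamma$ put
\[
g_\psi(t)=\sup\{\psi(f(x)):x\in A,\ \psi(x)<t\}.
\]
This function is nondecreasing, and $|g_\psi(t)-t|\le M$. By Lemma~\ref{lem:order},
\begin{equation}\label{eq:sandwich}
g_\psi(\psi(x))\le\psi(f(x))\le g_\psi(\psi(x)+)\qquad(x\in A).
\end{equation}

Fix $\varphi\in\Gamma$, and suppose that $\varphi$ is not in the span of $\Gamma\setminus\{\pm\varphi\}$. Then some $v\in X$ has $\varphi(v)=1$ and is annihilated by the other members of $\Gamma$. It follows that $\norm{tv+z}=\max\{|t|,\norm z\}$ for $z\in\ker\varphi$, so $X$ splits, contrary to assumption.

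Hence $\varphi=\sum_{i=1}^ma_i\psi_i$, where the $\psi_i\in\Gamma$ are linearly independent, $a_i\ne0$ and $m\ge2$. For almost every $t\in\R^m$, each $g_{\psi_i}$ is continuous at $t_i$ and $g_\varphi$ is continuous at $\sum a_it_i$. For such $t$, choose $x_n\in A$ with $\psi_i(x_n)\to t_i$ for all $i$. Then \eqref{eq:sandwich} gives
\[
g_\varphi\Bigl(\sum_ia_it_i\Bigr)=\sum_ia_ig_{\psi_i}(t_i).
\]
Differentiating in $t_1$ and $t_2$, in the sense of distributions, shows that $g_\varphi''=0$. Since $g_\varphi$ is monotone and $g_\varphi(t)-t$ is bounded, $g_\varphi(t)=t+c$ for all $t$. By \eqref{eq:sandwich} and $f(0)=0$, we get $\varphi(f(x))=\varphi(x)$ on $A$. This holds for every $\varphi\in\Gamma$, so $f(x)=x$.
\end{proof}

\section{Intersection graphs of translates}

Put
\[
\Lambda_n=2^{-n}\Z^d,\qquad Q_n=\Lambda_n\cap B(0,n^2),\qquad\varepsilon_n=d\,2^{-n},
\]
where $n$ is large enough that $\varepsilon_n<1/4$. These sets are our test graphs.

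\begin{lemma}\label{lem:grid}
Suppose that $\dim Y\le d$, and that for all large $n$ we are given a drawing $f_n:Q_n\to Y$ with $f_n(0)=0$. Then the conclusion of Lemma~\ref{lem:large} holds with $P_n=Q_n$ and $r_n=n$. Moreover, for $p,q\in\Lambda_n\cap B(0,n^2-1)$ and every integer $k\ge1$,
\begin{equation}\label{eq:path}
\norm{p-q}\le k(1-2\varepsilon_n)\implies\norm{f_n(p)-f_n(q)}\le k .
\end{equation}
\end{lemma}

\begin{proof}
Divide $[p,q]$ into $k$ equal parts and move each division point by at most $\varepsilon_n$ into $\Lambda_n$. This gives a path in $Q_n$ with $k$ steps of length at most $1$, which proves \eqref{eq:path}. Condition (a) follows.

Let $v_n$ be the volume of the cube $[0,2^{-n})^d$, and put $c_n=v_n/n^d$. Condition (b) is clear.

For $w\in Y$ let $D_w=\{p\in Q_n:\norm{f_n(p)-w}\le1/2\}$. Since $f_n$ is a drawing, $D_w$ has diameter at most $1$. Thus $E=D_w+[0,2^{-n})^d$ satisfies $E-E\subset B(0,1+\varepsilon_n)$. The Brunn--Minkowski inequality gives $\vol(E-E)\ge2^d\vol E$, and so
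\[
v_n\,\#D_w\le2^{-d}(1+\varepsilon_n)^d .
\]
Let $d'=\dim Y$, and integrate this inequality over $w\in B(ny,n\rho+1/2)$. Each $p$ with $f_n(p)\in nB(y,\rho)$ is counted on a ball of volume $2^{-d'}$. Hence
\[
c_n\,\#\{p:f_n(p)\in nB(y,\rho)\}\le2^{d'-d}(1+\varepsilon_n)^d\,\frac{(n\rho+1/2)^{d'}}{n^d}.
\]
The right side tends to $\rho^d$ if $d'=d$, and to $0$ if $d'<d$. This is (c).
\end{proof}

\begin{theorem}\label{thm:I}
Let $K$ and $L$ be convex bodies with $\dim L\le\dim K$. If $\I(K)\subset\I(L)$, then $K$ and $L$ are equivalent. In particular, two convex bodies have the same intersection graphs if and only if they are equivalent.
\end{theorem}

\begin{proof}
Take $X=X_K$ and $Y=X_L$. The intersection graph of $Q_n$ belongs to $\I(L)$, so $Q_n$ has a drawing in $Y$. We may translate it so that it fixes $0$. By Lemma~\ref{lem:grid}, $X$ and $Y$ are isometric.
\end{proof}

This answers Question~\ref{q:I}. It also shows that inequivalent bodies of the same dimension have incomparable classes of intersection graphs.

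\section{Contact graphs of translates}

A \emph{packing} is a subset of $X$ whose points are at mutual distances at least $1$. Two of its points \emph{touch} if their distance is $1$. We write $d_P$ for distance in the contact graph of a packing $P$. Let $\pi_X(R)$ be the largest size of a packing in $B(0,R)$, and put
\[
\delta(X)=\limsup_{R\to\infty}\pi_X(R)/R^d\in[1,2^d].
\]
Every box $D$ contains a packing with at least $\delta(X)\vol D$ points. To see this, take a largest packing in $B(0,R)$ and average over the translates of $D$ that meet this ball. Some translate contains at least $\pi_X(R)\vol D/(R+O(1))^d$ of its points.

We shall build packings of almost maximal density in which graph distance almost equals norm distance. Long straight chains of touching translates were used as measuring devices in \cite{AAKR}. Here they bound distances from above, and no rigid frame is needed. Throughout the construction $d\ge2$, and the \emph{height} of $x$ is its coordinate $x_d$.

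\begin{lemma}\label{lem:layer}
The hyperplane $H_0=\{x_d=0\}$ contains a $\Z^{d-1}$-periodic packing $\Lambda\supset\Z^{d-1}$ such that every point of $H_0$ is at distance less than $1$ from $\Lambda$, and
\[
d_\Lambda(p,q)=O(\norm{p-q}+1)\qquad(p,q\in\Lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:auerbach}, $\Z^{d-1}$ is a packing whose contact graph contains the usual grid. If some point of $H_0$ has distance at least $1$ from the current packing, then by connectedness some point has distance exactly $1$. Add its $\Z^{d-1}$-orbit. The result is again a periodic packing, and by volume the process stops after finitely many additions. Each new point touches an earlier one, so all points are within a bounded number of steps of $\Z^{d-1}$.
\end{proof}

\begin{lemma}\label{lem:packing}
There is a constant $C$, depending only on $X$, with the following property. For every integer $m\ge12$ there are $r\ge m^2$ and a packing $P\ni0$ such that:
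\begin{enumerate}
\item[(i)] for $x,y\in P\cap B(0,mr)$,
\[
d_P(x,y)\le(1+C/m)\norm{x-y}+Cr/m;
\]
\item[(ii)] among the cells $mz+[0,m)^d$, $z\in\Z^d$, that meet $B(0,mr)$, all but a family of total volume at most $r^d/m$ contain at least $(1-3/m)^d\delta(X)$ points of $P$ per unit volume.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $Z\subset X$ whose points have distinct heights, such that every point of $B(0,m)$ is within $1/m$ of $Z$. Let $\mathcal L$ consist of the lines through two points of $rZ$ and the lines through points of $rZ$ parallel to $e_d$. None of these lines is horizontal. The number $r$ will be large. The notation $O(1)$ refers to bounds that may depend on $m$ and $Z$, but not on $r$.

\emph{Floors.} For $j\in\Z$ put
\[
F_j=(\Lambda+jme_d)\cup(\Lambda+(jm+1)e_d).
\]
By \eqref{eq:auerbach} these sets together form a packing. Each point of the lower layer touches its translate in the upper layer. So there is a constant $C_0$, depending only on $X$, such that any $p,q\in F_j$ are joined in $F_j$ by at most $C_0(\norm{p-q}+1)$ steps.

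\emph{Chains.} Parametrize $\ell\in\mathcal L$ by height, and put $w=\ell(1)-\ell(0)$ and $u=w/\norm w$. Note that $\norm w\ge1$. The \emph{$j$-th piece} of $\ell$ is $\ell([jm,(j+1)m])$. For each $j$, retain a maximal family of $j$-th pieces at mutual distances greater than $3$.

Consider a retained piece. Let $a$ be the highest point of $\ell$ within distance $1$ of $F_j$, and let $b$ be the lowest point of $\ell$ within distance $1$ of $F_{j+1}$. By Lemma~\ref{lem:layer}, their heights lie in $(jm+1,jm+2]$ and $[(j+1)m-1,(j+1)m)$ respectively. The point $a$ touches $F_j$, the point $b$ touches $F_{j+1}$, and $[a,b]$ has distance at least $1$ from all floors.

Place points $a,a+u,\dots,a'$ and $b,b-u,\dots,b'$ on $[a,b]$. Choose $a'$ at most $1$ below the height $(j+\frac12)m$, and choose $b'$ above $a'$ with $1\le\norm{a'-b'}<2$. The unit sphere about $a'$ is connected, and it contains points at distance less than $1$ and greater than $1$ from $b'$. Hence there is a point $c$ touching both $a'$ and $b'$. The function $t\mapsto\norm{c-\ell(t)}$ is convex and equals $1$ at $a'$ and $b'$. So it is at least $1$ at the other points placed. The height of $c$ keeps it at distance at least $1$ from the floors.

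Adding $c$, we obtain a chain from $a$ to $b$ with at most $m\norm w+1$ steps, lying within distance $1$ of the piece. Chains of different pieces with the same $j$ are more than $1$ apart. So are chains with different $j$, by their heights.

\emph{Filling.} Take a packing $S$ in $D=[2,m-1]^d$ with at least $\delta(X)\vol D$ points. If a component of its contact graph does not touch $F_0$, translate that component in the direction $-e_d$ until it first touches $F_0$ or another component. By Lemma~\ref{lem:layer}, this happens before any point reaches height $1$. The number of components not touching $F_0$ decreases. After finitely many moves we have a packing
\[
S'\subset[2,m-1]^{d-1}\times(1,m-1]
\]
of the same size, at distance at least $1$ from the floors, with every component touching $F_0$. Put $S'+mz$ into each cell $mz+[0,m)^d$ whose distance from all lines of $\mathcal L$ exceeds $2$.

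Floors, chains and fillings together form a packing $P$. Only $O(r)$ of the cells meeting $B(0,mr)$ receive no filling. Since $d\ge2$, assertion (ii) holds for large $r$.

\emph{Distances.} For $\ell\in\mathcal L$ choose $p(\ell,j)\in F_j$ within distance $1$ of $\ell(jm)$. Suppose that the $j$-th piece of $\ell$ is retained. The floor points touched by $a$ and $b$ are within $4\norm w$ of $p(\ell,j)$ and $p(\ell,j+1)$ respectively. Therefore
\[
d_P\bigl(p(\ell,j),p(\ell,j+1)\bigr)\le(m+C_1)\norm w,\qquad C_1=10C_0+3 .
\]
If the piece is not retained, it is within distance $3$ of a retained $j$-th piece. Using that piece bounds the same graph distance by $O(1)$.

For large $r$, distinct parallel lines of $\mathcal L$ are more than $3$ apart. Two non-parallel lines come within distance $3$ only in a range of heights of length $O(1)$. So only $O(1)$ pieces of each line are not retained, and for all $j,j'$,
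\begin{equation}\label{eq:line}
d_P\bigl(p(\ell,j),p(\ell,j')\bigr)\le(1+C_1/m)\norm{\ell(jm)-\ell(j'm)}+O(1).
\end{equation}

Now let $x,y\in P\cap B(0,mr)$, and choose $z,z'\in rZ$ within $r/m$ of $x,y$ respectively. From $x$ we reach a floor in $O(1)$ steps. We cross this floor to the vertical line through $z$ in at most $2C_0r/m+O(1)$ steps. By \eqref{eq:line}, we follow that line to the floor nearest to $z$ in at most $(1+C_1/m)r/m+O(1)$ steps. We proceed in the same way from $y$.

The two points reached are within $O(1)$ of $z$ and $z'$. If $z\ne z'$, we join them by applying \eqref{eq:line} to the line through $z$ and $z'$. If $z=z'$, they lie on one floor and are $O(1)$ steps apart. Since $\norm{z-z'}\le\norm{x-y}+2r/m$, assertion (i) follows once $r$ is so large that the terms $O(1)$ sum to at most $r/m$.
\end{proof}

\begin{theorem}\label{thm:C}
Two convex bodies $K$ and $L$ have the same contact graphs if and only if they are equivalent. More precisely, suppose that $\C(K)\subset\C(L)$. Then $\dim L\ge\dim K$. If the dimensions agree and $\delta(X_L)\le\delta(X_K)$, then $K$ and $L$ are equivalent.
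\end{theorem}

\begin{proof}
Put $X=X_K$ and $Y=X_L$. Assume that $\C(K)\subset\C(L)$, and that either $\dim Y<d$, or $\dim Y=d$ and $\delta(Y)\le\delta(X)$. We show that $X$ and $Y$ are isometric, which also excludes the first case. We may assume that $d\ge2$.

For each $m\ge12$, take $r_m$ and $P$ from Lemma~\ref{lem:packing}. Let $P_m$ be a finite subset of $P$ that contains $P\cap B(0,mr_m)$ and a shortest path between any two points of this set. The contact graph of $P_m$ lies in $\C(L)$. So there is an injective map $f_m:P_m\to Y$, with $f_m(0)=0$, whose image is a packing and which sends touching points to touching points.

We apply Lemma~\ref{lem:large} with $c_m=1/(\delta(X)r_m^d)$. For $x,y\in P\cap B(0,mr_m)$ we have $\norm{f_m(x)-f_m(y)}\le d_P(x,y)$, so (a) follows from (i). Condition (b) follows from (ii), because $m/r_m\to0$. The count in (c) is at most $\pi_Y(\rho r_m)$. The upper limit of $c_m\pi_Y(\rho r_m)$ is at most $\rho^d\delta(Y)/\delta(X)$ if $\dim Y=d$, and is $0$ otherwise. Hence $X$ and $Y$ are isometric.

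If $\C(K)=\C(L)$, the dimensions therefore agree, and we may label the bodies so that $\delta(X_L)\le\delta(X_K)$.
\end{proof}

This answers Question~\ref{q:C}.

\section{Rigidity of finite drawings}

Lemma~\ref{lem:grid} controls a drawing of $Q_n$ only up to an error $o(n)$. We now pass to small errors at prescribed points. We first show that a drawing is almost isometric somewhere. We then observe that a defect which could not be excluded in one place could be reproduced everywhere. All drawings in this section take values in $X$.

\begin{lemma}\label{lem:somewhere}
Suppose that $X$ does not split. Let $f_n$ be a drawing of $Q_n$ for each large $n$, and let $W\subset X$ be nonempty and open. Then $f_n(q)-f_n(p)\in W$ for some $n$ and some $p,q\in Q_n$.
\end{lemma}

\begin{proof}
We may assume that $f_n(0)=0$. Pass to the subsequence given by Lemma~\ref{lem:grid}, with linear isometry $U$. Put $A=\bigcup_n\Lambda_n$. Let $t$ be uniformly distributed on $T_n=\Lambda_n\cap[-n,n)^d$. For fixed $x,z\in A$,
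\begin{equation}\label{eq:mean}
\mathbb E\bigl(f_n(t+z)-f_n(t+x)\bigr)\to U(z-x).
\end{equation}
Indeed, the values of $f_n-U$ cancel in this average, except on the symmetric difference of $T_n+z$ and $T_n+x$. That set has $O(\#T_n/n)$ elements, and $f_n-U=o(n)$ on it.

Let $x,y\in A$, and let $k\ge1$ be an integer with $\norm{y-x}>k$. We claim that
\begin{equation}\label{eq:defect}
\mathbb E\bigl(k-\norm{f_n(t+y)-f_n(t+x)}\bigr)^+\to0 .
\end{equation}
Fix $\eta>0$ and an integer $l>\norm{y-x}$. Near the point $x+l(y-x)/\norm{y-x}$ there is $z\in A$ with
\[
l-\eta<\norm{z-x}<l,\qquad\norm{z-y}<l-k .
\]
By \eqref{eq:path}, for large $n$ and all $t\in T_n$,
\[
\norm{f_n(t+z)-f_n(t+x)}\le l,\qquad\norm{f_n(t+z)-f_n(t+y)}\le l-k .
\]
So the random variable in \eqref{eq:defect} is at most $l-\norm{f_n(t+z)-f_n(t+x)}$. By \eqref{eq:mean}, the mean of the latter has upper limit at most $\eta$. This proves the claim.

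Enumerate the triples $(x,y,k)$ as above. For each $i$ choose $n_i\ge i$ and $t_i\in T_{n_i}$ such that the first $i$ of the random variables in \eqref{eq:defect} sum to less than $1/i$ at $t_i$. By \eqref{eq:path}, a subsequence of the maps
\[
x\mapsto f_{n_i}(t_i+x)-f_{n_i}(t_i)
\]
converges pointwise on $A$. The limit $h$ satisfies the upper bounds required of a weak step-isometry by \eqref{eq:path}, and the lower bounds by the choice of $t_i$. By Proposition~\ref{prop:weak}, $h(A)$ is dense. So $h(x)\in W$ for some $x\in A$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:certificate}
Suppose that $X$ does not split. Let $k\ge1$ be an integer and let $\norm v>k$. Then there is a finite set $Q\ni0,v$ such that $\norm{f(v)-f(0)}>k$ for every drawing $f$ of $Q$.
\end{lemma}

\begin{proof}
Suppose not. The set
\[
W=\{v+w:\norm w<1,\ \norm{v+w}>k+1\}
\]
is open and nonempty. If $v'\in W$, then every finite set containing $0$ and $v'$ has a drawing $h$ with $\norm{h(v')-h(0)}\le k+1$. To obtain it, add $v$ to the set and take a drawing with $\norm{h(v)-h(0)}\le k$.

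For each large $n$, choose a drawing $f_n$ of $Q_n$ that maximizes the number of pairs whose images are at distance at most $k+1$. By Lemma~\ref{lem:somewhere}, there are $n,p,q$ with $v'=f_n(q)-f_n(p)\in W$. We may assume that $f_n(p)=0$.

Let $Q'$ consist of $f_n(Q_n)$ and the points that divide the segments between its members into $k+1$ equal parts. Take a drawing $h$ of $Q'$ with $\norm{h(v')-h(0)}\le k+1$. Then $h\circ f_n$ is a drawing of $Q_n$. The division points ensure that each pair counted for $f_n$ is counted for $h\circ f_n$. The pair $p,q$ is counted for $h\circ f_n$ but not for $f_n$. This contradicts maximality.
\end{proof}

\begin{theorem}\label{thm:R}
For a nonzero finite-dimensional normed space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ does not split.
\item For every finite $P\subset X$ and every $\varepsilon>0$ there is a finite $Q\supset P$ with this property: for each drawing $f:Q\to X$ there is an affine isometry $T$ of $X$ such that $\norm{f(p)-Tp}<\varepsilon$ for all $p\in P$.
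\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and suppose that (2) fails for $P$ and $\varepsilon$. Let $A\supset P\cup\{0\}$ be countable and dense. For $x,y\in A$ and $k\ge1$ define a finite set $Q(x,y,k)\ni x,y$ as follows. If $\norm{x-y}\le k$, divide $[x,y]$ into $k$ equal parts. Otherwise, translate the set given by Lemma~\ref{lem:certificate} for $v=y-x$. Every drawing of $Q(x,y,k)$ preserves the truth value of $\norm{x-y}\le k$.

Take increasing finite sets containing $P\cup\{0\}$ that eventually contain each $Q(x,y,k)$. On each of them choose a drawing that violates (2) and fixes $0$. A subsequence converges pointwise on $A$ to a weak step-isometry. By Proposition~\ref{prop:weak} the limit is the restriction of an affine isometry, which is a contradiction.

Conversely, let $X=\R\oplus_\infty Z$. As in \cite{WTL}, put $\tau(t)=\lfloor t\rfloor+(t-\lfloor t\rfloor)^2$. This function is strictly increasing and satisfies $\tau(t+1)=\tau(t)+1$. Hence $(t,z)\mapsto(\tau(t),z)$ is a drawing of all of $X$. It sends the points $(0,0)$ and $(1/2,0)$ to points at distance $1/4$. So (2) fails with $\varepsilon=1/8$.
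\end{proof}

This answers Question~\ref{q:R} in finite dimensions.

\section{Typical norms with the same unit distance graphs}

Fix integers $d\ge7$ and $N$ with
\[
2d+1\le N\le2^{d-3}+1 .
\]
We first place every $N$-colourable graph in one normed space. We then perturb the norm so that no other graphs occur. In this section $|\cdot|$ is the Euclidean norm and $\hat x=x/|x|$. We need two known results.

\begin{theorem}[Gerencs\'er and Harangi \cite{GH}]\label{thm:acute}
For $m\ge2$ there are $2^{m-1}+1$ points in $\R^m$ any three of which form an acute triangle.
\end{theorem}

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:edmonds}
Suppose that in a finite family of vectors every subfamily of rank $k$ has at most $dk$ members. Then the family can be partitioned into $d$ linearly independent subfamilies.
\end{theorem}

The first lemma is a variant, with many more parts, of Lenz's construction of complete multipartite unit distance graphs \cite{Erdos60}.

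\begin{lemma}\label{lem:curves}
There are $r,c>0$, injective continuous curves $\gamma_1,\dots,\gamma_N:[0,r]\to\R^d$, and a seminorm $\nu_0$ with the following properties. The points $\gamma_i(0)$ are linearly independent over $\Q$, and the norm $\nu=\nu_0+c|\cdot|$ satisfies
\[
\nu\bigl(\gamma_i(s)-\gamma_j(t)\bigr)=1\qquad(i\ne j,\ s,t\in[0,r]).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:acute}, choose an acute set $a_1,\dots,a_N\in\R^{d-2}$ with centroid $0$. For $i\ne j$, the functional $\varphi_{ij}=\ip{\cdot}{a_i-a_j}$ attains its maximum on this set only at $a_i$, and its minimum only at $a_j$. In particular, $\varphi_{ij}(a_i)>0>\varphi_{ij}(a_j)$. These conditions are open, so after a small perturbation the $a_i$ are also independent over $\Q$. Choose pairwise linearly independent $v_1,\dots,v_N\in\R^2$, and put
\[
\gamma_i(s)=\bigl((1-s^2)a_i,\ sv_i\bigr).
\]

Let $\sigma=\gamma_i(s)-\gamma_j(t)$, and write $\alpha=\varphi_{ij}(a_i)$ and $\beta=-\varphi_{ij}(a_j)$. Let $\zeta$ be the functional on $\R^2$ with $\zeta(v_i)=2\alpha s$ and $\zeta(v_j)=-2\beta t$. The value of $(\varphi_{ij},\zeta)$ at $\gamma_i(s')-\gamma_j(t')$ is
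\[
\alpha(1+s^2)+\beta(1+t^2)-\alpha(s-s')^2-\beta(t-t')^2 .
\]
Let $\lambda_\sigma$ be the multiple of $(\varphi_{ij},\zeta)$ with $\lambda_\sigma(\sigma)=1$. Then $\lambda_{-\sigma}=-\lambda_\sigma$.

For small $r$ there is $\kappa>0$ such that
\[
\lambda_\sigma(\sigma')\le1-\kappa|\sigma-\sigma'|^2
\]
for all such differences $\sigma,\sigma'$. If they have the same pair of indices, this follows from the formula above. For different pairs it follows by continuity from the inequality $\varphi_{ij}(a_k-a_l)<\varphi_{ij}(a_i-a_j)$, valid for $(k,l)\ne(i,j)$.

Put $c=\frac\kappa2\min|\sigma|$, which is positive for small $r$, and define
\[
\nu_0(x)=\sup_\sigma\bigl(\lambda_\sigma(x)-c\ip{\hat\sigma}{x}\bigr).
\]
This is the supremum of a bounded symmetric family of functionals, so it is a seminorm. We have
\[
|\sigma'|-\ip{\hat\sigma}{\sigma'}=\tfrac12|\sigma'|\,|\hat\sigma-\hat\sigma'|^2\le2|\sigma-\sigma'|^2/|\sigma'| .
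\]
Thus $\lambda_\sigma(\sigma')-c\ip{\hat\sigma}{\sigma'}+c|\sigma'|\le1$, with equality when $\sigma=\sigma'$. So $\nu(\sigma')=1$.
\end{proof}

Let $G_0$ be the complete graph on $N$ vertices, and let $G_1,G_2,\dots$ list all finite $N$-colourable graphs. Fix a proper colouring $\chi$ of their disjoint union with colours $1,\dots,N$. To a vertex $v$ assign the point $x_v=\gamma_{\chi(v)}(s_v)$, where $s_v=0$ on $G_0$ and $0<s_v<r/n$ on $G_n$ for $n\ge1$. Choose the $s_v$ successively so that all the $x_v$ are linearly independent over $\Q$. This is possible because each choice must avoid only countably many values. Put
\[
H=\operatorname{span}_\Q\{x_v\},\qquad\Sigma=\{x_v-x_w:vw\text{ is an edge}\}.
\]
The set $\Sigma$ is symmetric and countable. It is compact, since its accumulation points come from edges of $G_0$. Write $\hat\Sigma=\{\hat\sigma:\sigma\in\Sigma\}$.

Let $\Psi$ be a small open ball about $0$ in the Banach space of even $C^2$ functions on the Euclidean unit sphere that vanish on $\hat\Sigma$. For $\psi\in\Psi$ define
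\[
\nu_\psi(x)=\nu(x)+|x|\psi(\hat x).
\]
If the ball is small enough, $|x|\bigl(c/2+\psi(\hat x)\bigr)$ is nonnegative and convex. Then $\nu_\psi$ is the sum of a seminorm and $\frac c2|\cdot|$, so it is a strictly convex norm. It equals $1$ on $\Sigma$.

The next lemma is a relative version of the sparsity of unit vectors for typical norms, proved in \cite{ABS}.

\begin{lemma}\label{lem:generic}
For a comeagre set of $\psi\in\Psi$ the following holds. Let $s_1,\dots,s_n\notin\Sigma$ be unit vectors of $\nu_\psi$ that are distinct up to sign. If their classes in $\R^d/H$ have rank $k$ over $\Q$, then $n\le dk$.
\end{lemma}

\begin{proof}
A family violating the assertion has the form
\[
s_i(z)=h_i+\sum_{j=1}^kq_{ij}z_j,\qquad h_i\in H,\quad q_{ij}\in\Q,\quad z\in(\R^d)^k,\quad n>dk .
\]
Its directions lie outside $\hat\Sigma$ and are distinct up to sign. So, for some rational $\eta>0$,
\begin{equation}\label{eq:sep}
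|z|\le1/\eta,\qquad\dist(\hat s_i,\hat\Sigma)\ge\eta,\qquad|\hat s_i\pm\hat s_l|\ge\eta\quad(i\ne l).
\end{equation}
There are countably many choices of $n,k,(h_i),(q_{ij})$ and $\eta$. Fix one. Let $\mathcal Z$ be the set of $\psi$ for which some $z$ satisfies \eqref{eq:sep} and $\nu_\psi(s_i(z))=1$ for all $i$. By compactness, $\mathcal Z$ is closed. It remains to show that it has empty interior.

Choose even $C^2$ functions $b_1,\dots,b_M\ge0$ vanishing on $\hat\Sigma$, each supported in two antipodal caps of diameter less than $\eta$. Choose them so that some $b_\mu$ is positive at each point whose distance from $\hat\Sigma$ is at least $\eta$.

Fix $\psi\in\Psi$, and suppose that $\psi+\sum t_\mu b_\mu\in\mathcal Z$, with witness $z$. Choose indices $\mu(i)$ with $b_{\mu(i)}(\hat s_i)>0$. By \eqref{eq:sep}, $b_{\mu(i)}(\hat s_l)=0$ for $l\ne i$, and so these indices are distinct. The equations
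\[
\nu_\psi(s_i(z))+|s_i(z)|\sum_\mu t_\mu b_\mu(\hat s_i(z))=1\qquad(1\le i\le n)
\]
express $t_{\mu(1)},\dots,t_{\mu(n)}$ as locally Lipschitz functions of $z$ and the other $M-n$ coordinates of $t$. Hence the set of all such $t$ lies in finitely many locally Lipschitz images of subsets of $\R^{dk+M-n}$. Since $n>dk$, it is a null subset of $\R^M$. So $\psi$ is not an interior point of $\mathcal Z$.
\end{proof}

Avoidance statements of the following lonely-runner type lie behind the bound $2d$ in \cite{ABD}, and we claim no novelty for this one. We include a proof because we need arbitrary shifts. The choice of weights is that of Barthe \cite{Barthe} and Forster \cite{Forster}.

\begin{lemma}\label{lem:avoid}
Let $q_1,\dots,q_n$ span $\Q^k$, and suppose that they can be partitioned into $d$ linearly independent subfamilies. For any $\beta_1,\dots,\beta_n\in\R$ there is $\xi\in\R^k$ such that
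\[
\dist\bigl(\ip{q_i}{\xi}+\beta_i,\Z\bigr)\ge1/N\qquad(1\le i\le n).
\]
\end{lemma}

\begin{proof}
Extend the subfamilies to bases $J_1,\dots,J_d\subset\{1,\dots,n\}$. Put $\tau_i=\#\{l:i\in J_l\}/d$, so that $\tau_i\ge1/d$. For $t\in\R^n$ let
\[
M(t)=\sum_ie^{t_i}q_iq_i^{\mathsf T},\qquad\Phi(t)=\log\det M(t)-\sum_i\tau_it_i .
\]
By the Cauchy--Binet formula, $\log\det M(t)\ge\sum_{i\in J_l}t_i-O(1)$ for each $l$. Averaging over $l$ shows that $\Phi$ is bounded below. Therefore its gradient takes arbitrarily small values. So there is $t$ such that, with $M=M(t)$ and $D=d+\frac14$,
\[
\ell_i:=e^{t_i}\ip{M^{-1}q_i}{q_i}=\partial_i\Phi(t)+\tau_i>1/D\qquad(1\le i\le n).
\]

Since $2D/N<1$, there is a continuous $1$-periodic function of mean zero that is at least $-1$ everywhere and at least $D-1$ on $[-1/N,1/N]$. It is the second derivative of a $1$-periodic function $V$. The function
\[
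\xi\mapsto\sum_je^{t_j}V\bigl(\ip{q_j}{\xi}+\beta_j\bigr)
\]
is periodic under a lattice of full rank, so it attains its maximum at some $\xi$. Suppose that $\ip{q_i}{\xi}+\beta_i$ is within $1/N$ of an integer. Then the second derivative at $\xi$ in the direction $w=M^{-1}q_i$ is at least
\[
De^{t_i}\ip{q_i}{w}^2-\ip{Mw}{w}=\ip{q_i}{w}(D\ell_i-1)>0 .
\]
This is impossible at a maximum.
\end{proof}

\begin{theorem}\label{thm:U}
Let $d\ge7$ and $2d+1\le N\le2^{d-3}+1$. There are uncountably many pairwise inequivalent, centrally symmetric, strictly convex bodies $K\subset\R^d$ for which $\U(K)$ is the class of all finite $N$-colourable graphs.
\end{theorem}

\begin{proof}
Let $\psi$ be as in Lemma~\ref{lem:generic}, and put $K=\{\nu_\psi\le1/2\}$. The norm of $X_K$ is $\nu_\psi$.

The case $k=0$ of that lemma shows that the unit vectors in $H$ are exactly the members of $\Sigma$. By independence, $x_v-x_w\in\Sigma$ only if $vw$ is an edge. Hence each $G_n$ is the unit distance graph of the corresponding points $x_v$. So $\U(K)$ contains all finite $N$-colourable graphs.

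Conversely, let $P\subset\R^d$ be finite. Let $s_1,\dots,s_n$ represent, up to sign, the unit vectors in $(P-P)\setminus\Sigma$. Write $s_i=h_i+\sum_{j=1}^kq_{ij}z_j$, where $h_i\in H$ and the classes of the $z_j$ form a basis of the span of the $s_i$ in $\R^d/H$. By Lemma~\ref{lem:generic} and Theorem~\ref{thm:edmonds}, the vectors $q_i=(q_{ij})_j$ satisfy the hypothesis of Lemma~\ref{lem:avoid}.

Define a $\Q$-linear map $\theta:H\to\R$ by $\theta(x_v)=\chi(v)/N$. Take $\xi$ from Lemma~\ref{lem:avoid} with $\beta_i=\theta(h_i)$, and extend $\theta$ to a $\Q$-linear map on $\R^d$ with $\theta(z_j)=\xi_j$. Then $\dist(\theta(s),\Z)\ge1/N$ for every unit vector $s\in P-P$. For $s\in\Sigma$ this holds because $\chi$ is proper, and otherwise it holds by the choice of $\xi$. Therefore
\[
x\mapsto\lfloor N\theta(x)\rfloor\bmod N
\]
is a proper $N$-colouring of the unit distance graph of $P$.

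It remains to count equivalence classes. Fix a norm $\mu$ and a compact set $\mathcal T\subset GL_d(\R)$. The set of $\psi\in\Psi$ with $\nu_\psi=\mu\circ T$ for some $T\in\mathcal T$ is closed. In the supremum norm it is a Lipschitz image of a subset of $\R^{d^2}$. It therefore contains no nonempty open subset of an affine space of dimension $d^2+1$, and so it is nowhere dense in $\Psi$. Since $GL_d(\R)$ is $\sigma$-compact, each isometry class is meagre in $\Psi$. The comeagre set of Lemma~\ref{lem:generic} must then meet uncountably many classes.
\end{proof}

This answers Question~\ref{q:U} in the negative. Taking $N=17$ and $d=7,8$ shows that $\U(K)$ does not even determine the dimension of $K$.

\begin{remark}
Two points are not settled here. We do not know whether Question~\ref{q:U} has a positive answer for $3\le d\le6$, or for the planar bodies outside Theorem~\ref{thm:AAKR}. Nor do we know whether $\C(K)$ can be a proper subclass of $\C(L)$ for bodies of equal dimension. By Theorem~\ref{thm:C}, this would require $\delta(X_K)<\delta(X_L)$.
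\end{remark}

\end{document}
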